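\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Anomalous dissipation through arbitrarily many input/output passes of a divergence-free passive vector}}
\author{Claude}
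\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the chain of passive vector equations $\partial_t\bs u_l+\bs u_{l-1}\cdot\nabla\bs u_l=-\nabla p_l+\nu\Delta\bs u_l$, $l=1,\dots,n$, between two sliding walls. Each output advects the next, and only the input $\bs u_0$ can be chosen. For one pass, Kumar constructed an input dissipating energy at the rate $(\log\nu^{-1})^{-2}$ whose output dissipates at least at this rate. He asked whether anomalous dissipation is possible, and whether it can survive several passes.

We show that it can survive any given number of passes. For every $n$ and every rate $\varepsilon$ between $C_n\nu$ and a constant $c_n>0$, we construct smooth planar travelling waves $\bs u_0,\dots,\bs u_n$ that solve the chain exactly and all dissipate at a rate between $\varepsilon$ and $4\varepsilon$. The outputs are also close to the input as vector fields: the dissipation in $\bs u_l-\bs u_0$ is $O(\varepsilon^2)$. For rates that tend to zero, however slowly, one family of inputs serves all passes with constants independent of $n$. The proof combines a hierarchy of inviscid waves, which carries momentum across the channel, with short viscous waves that absorb the errors scale by scale.
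\end{abstract}

\section{Introduction}
The subject of this paper is a chain of divergence-free vector fields in which each field is advected by its predecessor:
\begin{subequations}\label{chain}
\begin{align}
&\nabla\cdot\bs u_l=0, && l=0,\dots,n,\\
&\partial_t\bs u_l+\bs u_{l-1}\cdot\nabla\bs u_l=-\nabla p_l+\nu\Delta\bs u_l, && l=1,\dots,n.
\end{align}
\end{subequations}
We call $\bs u_0$ the input and $\bs u_l$ the output of the $l$th pass. The system is the Picard iteration for the Navier--Stokes equations, whose solutions are its fixed points. The case $n=1$ is the passive vector equation of \citet{K24}.

\subsection{Purpose of studying several passes}
Let $\langle\cdot\rangle$ be the long-time volume average and let $\varepsilon_{\bs u}\coloneqq\nu\langle|\nabla\bs u|^2\rangle$. A family of flows dissipates anomalously if $\varepsilon_{\bs u}$ stays bounded away from zero as $\nu\to0$. For Navier--Stokes flow between sliding walls, $\varepsilon_{\bs u}$ is bounded uniformly in $\nu$ \citep{DC92}, but no solutions are known to attain this order.

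\citet{K24} proposed to relax the problem by asking only that the input and the output dissipate at comparable rates. His main construction (Theorem 1.5 there) gives
\begin{equation}\label{kumar}
\varepsilon_{\bs u_0}\sim(\log\nu^{-1})^{-2},\qquad \varepsilon_{\bs u_1}\gtrsim(\log\nu^{-1})^{-2}.
\end{equation}
He asks for the removal of the logarithm and for all intermediate rates (his Questions 1.2 and 1.3), and he names the gap between input and output as the next thing to address. As a test of whether a mechanism can reproduce itself, he poses the following problem (his Question 6.3).

\begin{question}[Several passes]\label{Q}
Given $n$, are there smooth inputs with $\varepsilon_{\bs u_0}\sim1$ for which $\varepsilon_{\bs u_n}\ge c_n>0$ uniformly in $\nu$? Can $c_n$ be taken independent of $n$?
\end{question}

We answer the first part affirmatively. We obtain the second part only up to a factor that tends to zero arbitrarily slowly with $\nu$.

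\subsection{Couette flow}
We work in $\Omega=\T_{L_1}\times[-1/2,1/2]\times\T_{L_3}$, or in its planar section, with periodic pressures and
\begin{equation}\label{bc}
\bs u_l=\pm\bs e_1/2\quad\text{at }x_2=\pm1/2,\qquad l=0,\dots,n.
\end{equation}
By a planar travelling wave we mean a field without third component that depends only on $(x_1+\frac32t,\,x_2)$.

\begin{theorem}[Main result I: Any number of passes]\label{main}
Let $n\ge1$ and $\beta\in(0,1/2)$. There are constants $\varepsilon_*,C_*>0$, depending only on $n$, $\beta$ and $L_1$, with the following property. Whenever $C_*\nu\le\varepsilon\le\varepsilon_*$, there are smooth planar travelling waves $\bs u_0,\dots,\bs u_n$ solving \eqref{chain} and \eqref{bc} such that, for $l=0,\dots,n$,
\begin{gather}
\varepsilon\le\nu\langle|\nabla\bs u_l|^2\rangle\le4\varepsilon,\label{rate}\\
\nu\langle|\nabla(\bs u_l-\bs u_0)|^2\rangle\le C_*\varepsilon^2,\qquad
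\langle|\bs u_l-\bs u_0|^2\rangle\le C_*\varepsilon,\qquad
\langle|\bs u_l|^2\rangle\le C_*(\varepsilon/\nu)^{2\beta}.\label{gap}
\end{gather}
In particular, if $\varepsilon$ is fixed and $\nu\to0$, the input and all $n$ outputs dissipate anomalously.
\end{theorem}

\begin{theorem}[Main result II: One input for all passes]\label{main2}
Suppose that $\varepsilon(\nu)\to0$ and $\varepsilon(\nu)/\nu\to\infty$ as $\nu\to0$. There is one family of smooth inputs $\bs u_0$, indexed by $\nu$, such that for every $n\ge0$,
\[
\varepsilon(\nu)\le\varepsilon_{\bs u_n}\le4\varepsilon(\nu)\quad\text{for }\nu<\nu_0(n),
\qquad
\lim_{\nu\to0}\frac{\langle|\nabla(\bs u_n-\bs u_0)|^2\rangle}{\langle|\nabla\bs u_0|^2\rangle}=0.
\]
\end{theorem}

\begin{remark}
The range of $\varepsilon$ in Theorem \ref{main} is optimal up to constants. Indeed, \eqref{bc} forces $\varepsilon_{\bs u_l}\ge\nu$, while for $\nu\le1$ the bound $\varepsilon_{\bs u_1}\le4\varepsilon_{\bs u_0}^{1/3}$ of \citet[Theorem 1.4]{K24} shows that \eqref{rate} requires $\varepsilon\le16$. By \eqref{gap}, the relative $H^1$ distance between input and outputs can be made as small as we please while the dissipation remains anomalous.
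\end{remark}

\begin{remark}
The initial data play no role. Let $\tilde{\bs u}_0$ be a smooth input equal to $\bs u_0$ for $t\ge1$, let $\tilde{\bs u}_l$ be its outputs from any smooth data, and put $\bs z_l=\tilde{\bs u}_l-\bs u_l$. Then $\frac{d}{dt}\|\bs z_l\|_{L^2}^2+\nu\|\nabla\bs z_l\|_{L^2}^2\le C_\nu\|\bs z_{l-1}\|_{L^2}^2$. By induction $\int_0^\infty\|\nabla\bs z_l\|_{L^2}^2\dd t<\infty$, so the long-time averages are unchanged.
\end{remark}

\begin{remark}
The result has two limitations. The constant $\varepsilon_*$ depends on $n$. Also, the mean flow is a jet whose centreline speed is of order $(\varepsilon/\nu)^\beta$, where $\beta$ is arbitrarily small but positive. As in \citet{K24}, dissipation is measured in units of the wall speed.
\end{remark}

\subsection{Comparison with earlier work}
To our knowledge, \eqref{kumar} is the best published result for one pass in this setting, and none is available for $n\ge2$. \citet{KW26} study mixing in the inviscid version of one pass. Anomalous dissipation is known for passive scalars \citep{AV25,BSW26}, for the Navier--Stokes equations with $\nu$-dependent forces \citep{BD23}, and, for either energy or enstrophy, in a hydrostatic model with a boundary \citep{BBT26}.

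The proof of \eqref{kumar} rests on a variational principle, as do the results on heat transport of \citet{DT19} and \citet{K22}. Such a principle bounds the dissipation of $\bs u_1$ but says little about its shape, which is what the second pass depends on. Moreover, the energy estimate loses a power of $\nu$ at each pass. We therefore construct all $n+1$ fields together, in two steps.

First, we give all the fields the same mean profile, and we let small inviscid waves carry the momentum flux. The wavelength of each wave is comparable to its distance from the wall, as in the attached-eddy picture of \citet{T76}. This gives an approximate solution whose error decays like a high power of the distance from the wall in viscous units. Next to the wall, however, the error does not vanish as $\nu\to0$.

Second, we sweep the error towards the centre. We solve the chain exactly up to a given height and cut the correction off in a layer. There we reduce the new error by adding very short viscous waves, which act as an eddy viscosity. The gain exceeds the loss in the next solve. An eddy viscosity has a sign, so a small deficit of flux is left in each layer beforehand. Leaving a deficit to be filled by oscillations is an idea from convex integration \citep{N54,DS13}, and the use of eddy viscosity is related to the homogenization schemes of \citet{AV25} and \citet{BSW26}. Removing errors in many equations through a single control is in the spirit of \citet{CL14}.

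\subsection{Organization of the paper}
Section \ref{sec:stress} rewrites the chain in terms of stresses. Section \ref{sec:waves} studies inviscid waves on a shear flow. Section \ref{sec:approx} builds the approximate solution. Section \ref{sec:exact} makes it exact and proves both theorems. Section \ref{sec:end} states two open questions.

\section{Stress formulation}\label{sec:stress}
Let $H=3^J$ with $J$ a large integer, and let $\mu=\nu H$, which will be comparable to $\varepsilon$. Put $x=H(x_1+\frac32t)\in\T_{L_1H}$ and $y=H(x_2+\frac12)\in[0,H]$, and write
\[
\bs v_l\coloneqq\bs u_l+\tfrac32\bs e_1=(\partial_y\psi_l,-\partial_x\psi_l).
\]
The problem becomes
\begin{equation}\label{steady}
\bs v_{l-1}\cdot\nabla\bs v_l=-\nabla p_l+\mu\Delta\bs v_l,\qquad \bs v_l|_{y=0}=\bs e_1,\qquad \bs v_l|_{y=H}=2\bs e_1 .
\end{equation}
An overbar denotes the average in $x$, and $f^{\ne}=f-\ol f$. A star denotes complex conjugation. With $\|f\|^2=\int\ol{|f|^2}\dd y$ we have $\varepsilon_{\bs u_l}=\mu\|\nabla^2\psi_l\|^2$. Constants may depend on $n,\beta,L_1$, but never on $\mu$, $J$, or the scale index $j$ used below.

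Let $\D=(\partial_x+i\partial_y)^2$ and $\D^*=(\partial_x-i\partial_y)^2$. A direct computation gives
\begin{equation}\label{odd}
\mu\Delta\bs v_l-\bs v_{l-1}\cdot\nabla\bs v_l
=\dv\mathsf M\big((\mu-\tfrac i2\psi_{l-1})\D\psi_l\big)+\tfrac12\nabla(\psi_{l-1}\Delta\psi_l),
\quad
\mathsf M(z)=\begin{pmatrix}\im z&-\re z\\-\re z&-\im z\end{pmatrix}.
\end{equation}
Thus the advecting streamfunction acts as an odd viscosity in the sense of \citet{A98}. For a constant $\tau$, fixed later, define the stress
\[
\Sigma_l[\psi]\coloneqq(\mu-\tfrac i2\psi_{l-1})\D\psi_l+\tau .
\]
For a complex function $\Sigma$ put $\mathsf r(\Sigma)=(\re\D^*\Sigma)^{\ne}$ and $\mathsf s(\Sigma)=-\re\ol\Sigma$. We write $\Sigma\equiv\Sigma'$ if $\mathsf r$ and $\mathsf s$ agree on $\Sigma$ and $\Sigma'$. For real $\varphi\in H^2$ with $\varphi^{\ne}\in H^2_0$,
\begin{equation}\label{pairing}
\re\int\ol{\Sigma\,(\D\varphi)^*}\dd y=\int\big(\mathsf s(\Sigma)\,\ol\varphi''+\ol{\mathsf r(\Sigma)\varphi}\big)\dd y .
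\end{equation}
Taking the curl of \eqref{odd}, and averaging $\Sigma_l$, we find
\begin{equation}\label{rs}
\re\D^*\Sigma_l=\mu\Delta^2\psi_l-\B(\psi_{l-1},\psi_l),\qquad
\mathsf s(\Sigma_l)=\mu\ol{\psi_l}''+\ol{\partial_x\psi_{l-1}\,\partial_y\psi_l}-\tau,
\end{equation}
where $\B(\phi,\psi)=\dv(\phi_y\nabla\psi_x-\phi_x\nabla\psi_y)$. So $\mathsf s(\Sigma_l)$ is the mean momentum flux minus $\tau$. Both expressions are unchanged when constants are added to the streamfunctions.

Conversely, any $r$ with $\ol r=0$ and any $s(y)$ are the values of $\mathsf r$ and $\mathsf s$ on
\begin{equation}\label{convert}
-s+\partial_x^{-2}r+\tfrac i2\partial_x^{-3}\partial_yr ,
\end{equation}
where $\partial_x^{-1}$ is the antiderivative with zero mean. This formula is local in $y$.

We will need a crude stability estimate. On $D=\T_\ell\times(0,Y)$, let $X$ consist of the real $\varphi\in H^2(D)$ such that $\varphi$ and $\varphi_y$ vanish at $y=0$ and are constant at $y=Y$. Let $X_0\subset X$ be the subspace on which $\varphi_y=0$ at $y=Y$.

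\begin{lemma}[Solving the chain on a slab]\label{slab}
There is $C_0=C_0(n)$ with the following property. Let $\lambda\ge2$, $L_1\le\ell\le\lambda^2$, $1\le Y\le2\lambda$ and $\mu\ge\lambda^{-1}$. Let $\psi_l$ and $R_l$ be smooth up to the boundary of $D$, with $\|\D\psi_l\|\le\lambda$. Then there are smooth $e_1,\dots,e_n\in X$ such that, with $e_0=0$,
\begin{equation}\label{weak}
\re\int_D\big(\Sigma_l[\psi+e]-\Sigma_l[\psi]+R_l\big)(\D\varphi)^*=0\quad\text{for all }\varphi\in X,
\end{equation}
and $\|\nabla^2e_l\|+\sup|e_l|\le C\lambda^{C_0}\max_m\sup|R_m|$. The same holds with $X_0$ in place of $X$. For the space $X$, \eqref{weak} means that $\Sigma_l[\psi+e]\equiv\Sigma_l[\psi]-R_l$.
\end{lemma}
\begin{proof}
Treating $\ol\varphi$ and $\varphi^{\ne}\in H_0^2$ separately shows that $\|\D\varphi\|=\|\nabla^2\varphi\|$ on $X$. The Poincar\'e and Sobolev inequalities bound $\sup|\varphi|$ by this norm times a fixed power of $\lambda$. Now
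\[
\Sigma_l[\psi+e]-\Sigma_l[\psi]=\big(\mu-\tfrac i2(\psi_{l-1}+e_{l-1})\big)\D e_l-\tfrac i2e_{l-1}\D\psi_l ,
\]
and the coefficient of $\D e_l$ has real part $\mu$. The Lax--Milgram lemma therefore gives $e_1,\dots,e_n$ in turn, with $\mu\|\D e_l\|\le\|R_l\|+\lambda\sup|e_{l-1}|$. This proves the bound. Each $e_l$ solves a linear equation with principal part $\mu\Delta^2$ and constant Dirichlet data, so it is smooth. The last assertion follows from \eqref{pairing}, because $\ol\varphi''$ is arbitrary for $\varphi\in X$.
\end{proof}

\section{Inviscid waves on a shear flow}\label{sec:waves}
Let $V(y)>0$ be smooth, and put $g=V'$ and $\Psi'=V$. If $\psi_l=\Psi+\re(A_l(y)e^{ikx})$ with $k\neq0$, the part of $\B(\psi_{l-1},\psi_l)$ that is linear in $A=(A_0,\dots,A_n)$ equals $\re(ik(L_kA)_le^{ikx})$, where
\[
(L_kA)_l\coloneqq(VA_l')'-k^2VA_l-(gA_{l-1})',\qquad l=1,\dots,n.
\]
The equation $L_kA=f$ is the first-order system
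\begin{equation}\label{ode}
VA_l'=P_l+gA_{l-1},\qquad P_l'=k^2VA_l+f_l,
\end{equation}
in which $A_0$ is a free control. A \emph{free wave} is a compactly supported smooth solution of $L_kA=0$. The contribution of $A=a+ib$ to the flux in \eqref{rs} is
\[
\sigma_l[A]=\tfrac k2\im(A_{l-1}^*A_l')=\tfrac k2(a_{l-1}b_l'-b_{l-1}a_l').
\]
If $L_kA=0$, then \eqref{ode} gives an energy identity of Eliassen--Palm type:
\begin{equation}\label{EP}
g\,\sigma_l[A]=E_l',\qquad E_l\coloneqq\tfrac k2\im(A_l^*P_l).
\end{equation}
Hence $\int g\sigma_l\dd y=0$ for free waves. We will show that this is the only constraint on the fluxes.

We say that $V$ is \emph{of power type} on an interval if $V=Cz^\varsigma$ there, where $C,\varsigma>0$ and $z=\pm y+\text{const}>0$. This includes nonconstant affine functions.

\begin{lemma}[Compactly supported solutions]\label{solve}
Let $y_1<y_2<y_3$ and let $V$ be of power type on $[y_2,y_3]$. For smooth $f$ supported in $[y_1,y_2]$, the equation $L_kA=f$ has a smooth solution supported in $[y_1,y_3]$ that depends linearly and continuously on $f$ in $C^\infty$. The mirror-image statement also holds.
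\end{lemma}
\begin{proof}
Solve \eqref{ode} on $[y_1,y_2]$ with $A_0=0$ and zero data at $y_1$. It suffices to show that any state $(A_l,P_l)_{l=1}^n$ at $y_2$ can be steered to zero at $y_3$ by some $A_0\in C_c^\infty(y_2,y_3)$. Doing so for a basis of states gives linearity and continuity.

If this fails, a nonzero covector annihilates all states reachable from zero. Take it as the value at $y_3$ of a solution of the adjoint system
\[
\pi_l'=-\alpha_l/V,\qquad \alpha_l'=-k^2V\pi_l-g\alpha_{l+1}/V,\qquad\alpha_{n+1}=0 .
\]
Since $\frac{d}{dy}\sum_l(\alpha_lA_l+\pi_lP_l)=\alpha_1gA_0/V$, we get $\alpha_1=0$, so $\pi_1$ is constant. Put $\pi_{n+1}=0$ and let dots denote $z$-derivatives. Eliminating $\alpha_l$ gives
\[
\varsigma\dot\pi_{l+1}=k^2z\pi_l-z\ddot\pi_l-\varsigma\dot\pi_l .
\]
Thus every $\pi_l$ is a polynomial in $z$, and comparing degrees shows that $\pi_l\ne0$ implies $\pi_{l+1}\ne0$. Hence all $\pi_l$ and $\alpha_l$ vanish, a contradiction.
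\end{proof}

In particular, a solution of $L_kA=0$ defined near a compact interval agrees near that interval with a free wave, provided $V$ is of power type somewhere on each side. To see this, cut the solution off and remove the two errors by solving outwards.

\begin{lemma}[Prescribing all the fluxes]\label{design}
Let $I\Subset I'$ be bounded open intervals. Suppose that $V$ is of power type near each endpoint of $I$, and that $g$ has at most one zero in $I$, which is simple. Let $\mathcal K\subset(0,\infty)$ be infinite, and put
\[
\mathcal E=\Big\{\sigma\in C_c^\infty(I;\mathbb R^n):\ \int g\sigma_l\dd y=0\text{ for all }l\Big\}.
\]
There are finitely many distinct $k_1,\dots,k_Q\in\mathcal K$ such that every $\sigma\in\mathcal E$ equals $\sum_q\sigma[A^q]$, where $A^q$ is a free wave with wavenumber $k_q$ supported in $I'$. If $\sigma$ ranges over a bounded subset of $C_c^\infty(I)$, then the $A^q$ are bounded in $C^\infty$.
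\end{lemma}
\begin{proof}
A \emph{pair} will mean $A=a+ib$, where $a$ and $b$ are real free waves supported in $I$ and $I'$, respectively. Then $\sigma[A]\in\mathcal E$, and $\sigma[A]$ is linear in $a$.

For each $k$ and $1\le m\le n$ there is a real free wave $b^m$ supported in $I'$ such that
\[
b^m_l=0\quad(l<m),\qquad (b^m_m)'>0\qquad\text{on }I.
\]
Indeed, solve $(Vb_m')'=k^2Vb_m$ with positive Cauchy data just left of $I$, solve for the higher components, and extend as above. For any pair $a+ib^m$,
\begin{equation}\label{tri}
\sigma_l=0\quad(l<m),\qquad\sigma_m=\tfrac k2\,a_{m-1}(b_m^m)' .
\end{equation}

\emph{Step 1: a subspace of finite codimension.} Given $\sigma_m\in C_c^\infty(I)$, define $a_{m-1}$ by \eqref{tri}. For $l=m-1,\dots,1$, put $P_l=k^2\int_{-\infty}^yVa_l$ and $a_{l-1}=(Va_l'-P_l)/g$. This function lies in $C_c^\infty(I)$ provided $\int Va_l=0$ and the numerator vanishes at the zero of $g$. For $l\ge m$, solve \eqref{ode} with zero data at the left end of $I$. The result lies in $C_c^\infty(I)$ provided its data vanish at the right end. These are finitely many continuous linear conditions on $\sigma_m$.

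Do this for $m=1,\dots,n$ with distinct wavenumbers, subtracting each time the fluxes already produced. By \eqref{tri}, this realizes every $\sigma$ in a closed subspace $\mathcal Z\subset\mathcal E$ of finite codimension, with the waves $a$ depending linearly and continuously on $\sigma$.

\emph{Step 2: the annihilator.} Fix any $k>0$. Let $T_1,\dots,T_n$ be distributions on $I$ with $\sum_lT_l(\sigma_l[A])=0$ for all pairs of wavenumber $k$. We claim that each $T_l$ is a constant multiple of $g$.

On a component $I_1$ of $I\setminus\{g=0\}$ write $T_l=gt_l$. Take a real $\chi\in C_c^\infty(I_1)$ and $A_0=\chi e^{i\xi y}$, with $\xi\to\infty$. Then \eqref{ode} with $f=0$ has a formal solution equal to $e^{i\xi y}$ times a power series in $\xi^{-1}$. Its coefficients are found recursively by differentiation, so they are supported in $\supp\chi$. The leading terms are
\[
A_l\sim\Big(\frac{g}{i\xi V}\Big)^l\chi e^{i\xi y},\qquad P_l\sim\frac{k^2V}{i\xi}A_l,\qquad
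E_l\sim-\frac{k^3}{2}V\Big(\frac gV\Big)^{2l}\chi^2\,\xi^{-2l-1}.
\]
Truncate the series at a high order, and use Lemma \ref{solve} to correct it to a free wave supported in a fixed compact subset of $I$. On that set the $T_l$ have finite order. If the truncation order is high enough, \eqref{EP} therefore gives $\sum_lt_l'(E_l)=O(\xi^{-2n-2})$, with $E_l$ computed from the truncated series. The coefficient of $\xi^{-3}$ gives $t_1'(g^2\chi^2/V)=0$ for all $\chi$, so $t_1'=0$ by polarization. The coefficient of $\xi^{-5}$ then gives $t_2'=0$, and so on.

This proves the claim if $g$ has no zero. If $g(y_*)=0$, we have $T_l=gt_l+T_l^\circ$, where $t_l$ is constant on each side of $y_*$, with jump $[t_l]$, and $T_l^\circ$ is supported at $y_*$. By \eqref{EP},
\[
\sum_l\big(T_l^\circ(\sigma_l)-[t_l]E_l(y_*)\big)=0 .
\]
Suppose that $T_l^\circ$ and $[t_l]$ vanish for $l>m$, and take $b=b^m$. Only the term $l=m$ survives. Near $y_*$, the function $a_{m-1}$ can be prescribed arbitrarily: in the backward recursion of Step 1, choose the constant of integration in each $P_l$ so that the numerator vanishes at $y_*$. The Cauchy data of $a_m$ at $y_*$, and hence $E_m(y_*)$, can be prescribed independently. Each such local solution extends to a free wave supported in $I$. Thus $T_m^\circ=0$ and $[t_m]=0$, and the claim follows by descending induction.

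\emph{Step 3: conclusion.} If $\mathcal Z\ne\mathcal E$, some distribution annihilates $\mathcal Z$ but not $\mathcal E$. By Step 2, for any unused $k\in\mathcal K$ there is then a pair whose flux lies outside $\mathcal Z$. We add this flux to $\mathcal Z$; its real multiples are obtained by scaling $a$. After finitely many repetitions, $\mathcal E$ is the direct sum of the original $\mathcal Z$ and finitely many such lines. The associated projections are continuous, which gives the bounds.
\end{proof}

\section{Attached waves based design}\label{sec:approx}
\subsection{Choice of the mean velocity}
Let $d(y)=\min\{y,H-y\}$. We choose a smooth $V\ge1$ on $[0,H]$ and a constant $g_0>0$, independent of $J$, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $V=1+g_0y$ near $y=0$ and $V=2-g_0(H-y)$ near $y=H$, and within distance $1$ of either wall the profile does not depend on $J$;
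\item $V=4d^\beta$ for $1/2\le d\le H/4$, and $V=H^\beta W(y/H)$ for $d\ge H/4$, with $W$ fixed;
\item $g=V'$ has exactly two zeros, both simple, one at $H/2$ and one in $(H-1/2,H)$;
\item $\int_0^Hg^2\dd y=g_0$.
\end{enumerate}
To construct $V$, take $W$ symmetric about $1/2$ and joining $4z^\beta$ smoothly, with $W'>0$ on $[1/4,1/2)$ and $W''(1/2)<0$. Such functions form a convex set on which $\int_{1/4}^{1/2}(W')^2$ takes arbitrarily small and arbitrarily large values. We make it equal to $\int_{1/4}^\infty(4\beta z^{\beta-1})^2\dd z$, which is finite because $\beta<1/2$. Then $\int_{d\ge1/2}g^2$ is independent of $J$.

Next take $g>0$ near the bottom wall, give $V$ one nondegenerate minimum near the top wall, and confine the large slope $g_0$ to layers of width $g_0^{-2}$. Then $\int g^2$ stays bounded as $g_0\to\infty$. Fix $g_0$ above this bound, and steepen the interior of the bottom piece continuously until (iv) holds.

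We set $\tau=\mu g_0$. Property (iv) says that the work done by the walls equals the dissipation of the mean flow.

\subsection{Orders of magnitude}
Let $\mu\le1$, $k_*=2\pi/L_1$ and $h_j=\mu^{1/2}3^{-\beta j}$. A function $f$, depending on $\mu$ and $J$, has \emph{weight} $\omega_j$ if there are constants $\Gamma$ and $C_r$ such that
\[
f=\sum_{j=0}^J\ \sum_{q\in\mathbb Z,\,|q|\le\Gamma}f_{j,q}(y)\,e^{iqk_*x/3^j},\qquad
\supp f_{j,q}\subset\{3^j/\Gamma\le d\le\Gamma3^j\},\qquad|f_{j,q}^{(r)}|\le C_r\omega_j3^{-jr}
\]
for all $r\ge0$. Such a function vanishes near the walls, and only boundedly many terms are nonzero at any height. Weights multiply under products.

Write $\psi_l=\Psi+w_l$. By \eqref{rs}, the defects $r_l=\mathsf r(\Sigma_l)$ and $s_l=\mathsf s(\Sigma_l)$ are
\begin{align}
r_l&=-\partial_x\big(\dv(V\nabla w_l)-\partial_y(gw_{l-1})\big)+\mu\Delta^2w_l^{\ne}-\B(w_{l-1},w_l)^{\ne},\label{r}\\
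s_l&=\mu(g-g_0)+\mu\ol{w_l}''+\ol{\partial_xw_{l-1}\,\partial_yw_l}.\label{s}
\end{align}
We say that a streamfunction $w$, a flux $s$, or an oscillatory defect $r$ has \emph{order} $p$ if it has weight
\[
h_j^p\,3^{(1+\beta)j},\qquad h_j^p\,3^{2\beta j},\qquad h_j^p\,3^{(2\beta-2)j},
\]
respectively. The first term of \eqref{r} preserves the order, and the quadratic terms in \eqref{r} and \eqref{s} add orders. The viscous terms raise the order by two, since $\mu3^{-(1+\beta)j}\le h_j^2$. The flux $\mu(g-g_0)$ has order two.

\begin{proposition}[Approximate solution]\label{approx}
Let $M\ge4$ be an integer and let $\hat s(y)\in\mathbb R^n$ be a flux of order four. There is a constant $J_0$ such that, for $J\ge J_0$, there is $w$ of order one for which $r$ and $s-\hat s$ have order $M$.
\end{proposition}

The proof is an induction on the following statement.
\begin{quote}
$(\mathrm H_p)$: $w$ has order $1$, $\ol w$ has order $2$, $r$ has order $M$, $s-\hat s$ has order $p$, and all wavenumbers of $w$ are even multiples of $\kappa_p\coloneqq2^{M-p}k_*/H$.
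\end{quote}

We cover $[0,H]$ by a chain of cells, each with a scale index $j$. They are the two components of $\{d<2\}$, with $j=0$; the two components of $\{3^{j-1}<d<2\cdot3^j\}$ for each $1\le j\le J-2$; and the central cell $\{d>3^{J-2}\}$, with $j=J$. We number them $c=1,\dots,c_{\max}$ from the bottom. Let $\zeta_c$ be a subordinate partition of unity, built from fixed cutoffs by scaling. In the overlap of cells $c$ and $c+1$, let $\varpi_c$ be a rescaled copy of a fixed bump, normalized by $\int g\varpi_c=1$. It has size $O(3^{-\beta j})$.

\subsection{Three corrections}
\paragraph{I. Removing an oscillatory defect.}
Suppose that $w$ has order one, and that $f$ is a part of $r$ of order $p\ge1$. Apply Lemma \ref{solve} to each coefficient $f_{j,q}/(ik)$, where $k=qk_*3^{-j}$, on each component of $\{3^j/\Gamma\le d\le\Gamma3^j\}$. We solve towards a nearest wall, where an interval of power type is available at a comparable distance from that wall. After rescaling $y$ by $3^j$ and $V$ by $3^{\beta j}$, only boundedly many different profiles, intervals and wavenumbers occur. The bounds are therefore uniform.

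We obtain a real $v$ of order $p$, with the same wavenumbers as $f$, whose addition to $w$ replaces $f_l$ by
\begin{equation}\label{newdefect}
\mu\Delta^2v_l-\big(\B(w_{l-1},v_l)+\B(v_{l-1},w_l)+\B(v_{l-1},v_l)\big)^{\ne}.
\end{equation}
This has order $p+1$. Finitely many repetitions bring it to order $M$.

\paragraph{II. Adding a prescribed flux.}
Assume $(\mathrm H_p)$ with $2\le p<M$. For each cell $c$, with index $j$, let $\sigma^c(y)$ satisfy the bounds of the $j$th term of a flux of order $p$, and let $\int g\sigma_l^c=0$ for all $l$. We assume that, after rescaling, $\sigma^c$ is supported in a fixed compact subset of the cell. For the two wall cells we instead allow any support in $\{1/\Gamma\le d\le\Gamma\}$ near that wall.

Apply Lemma \ref{design} to $\sigma^c/(h_j^p3^{2\beta j})$ in the rescaled cell. Its hypotheses hold by (i)--(iii) when $J$ is large. We take $\mathcal K=\{2^{M-p}qk_*\}$, where $q\equiv1\pmod6$ for the lower and central cells and $q\equiv5\pmod6$ for the upper cells. Scale the waves back, multiply them by $h_j^{p/2}3^{(1+\beta)j}$, and call their sum $v$. It has order $p/2$. Its wavenumbers $2^{M-p}qk_*3^{-j}$ are pairwise distinct, so
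\[
\ol{\partial_xv_{l-1}\,\partial_yv_l}=\sum_c\sigma_l^c .
\]

Call a term odd or even according as its wavenumber is an odd or even multiple of $\kappa_p$. Then $v$ is odd and $w$ is even. Adding $v$ to $w$ creates the defect \eqref{newdefect}, whose odd part has order $p/2+1$ and whose even part has order $p$. We remove it by Correction I. Throughout that process the odd corrections have order at least $p/2+1$ and the even ones have order at least $p$, because a new even term contains either two odd factors or a new even factor. Only terms of equal parity interact in the average in \eqref{s}. Hence
\begin{equation}\label{fluxchange}
s_{\rm new}=s+\sum_c\sigma^c+(\text{order }p+1).
\end{equation}
The mean $\ol w$ is unchanged, $r$ again has order $M$, and all wavenumbers are multiples of $\kappa_p=2\kappa_{p+1}$. If $p=2$ and $w=0$, the odd corrections have order three and the even ones have order two. In that case the remainder in \eqref{fluxchange} has order four.

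\paragraph{III. Restoring the energy balance.}
Assume $(\mathrm H_p)$ with $4\le p<M$. Choose a wall, and fix $\Phi(y)$ supported in $\{1<d<2\}$ near that wall with $\int g\Phi''=1/2$. This is possible because $g$ is not affine there. Add $\theta_l\Phi$ to $w_l$ for $1\le l\le n$, where $\theta_l=O(\mu^{(p-2)/2})$. This creates an oscillatory defect of order $p-1$, which we remove by Correction I. All changes take place within a bounded distance of the chosen wall, and the change $\delta s$ of the flux has order $p$. We claim that
\begin{equation}\label{energyfix}
\int g\,\delta s_l\dd y=\mu\theta_l+O(\mu^{(p+2)/2}).
\end{equation}

Indeed, \eqref{pairing} with $\Sigma=\Sigma_l-\tau$ and $\varphi=\psi_l$ gives the exact identity
\[
\int s_l\,(g+\ol{w_l}'')\dd y=\mu\int(g+\ol{w_l}'')^2\dd y+\mu\|\D w_l^{\ne}\|^2-\tau-\int\ol{r_lw_l}\dd y .
\]
Compare it before and after the correction. Since $\ol w$ has order two and $s$ has order four, the left side changes by $\int g\,\delta s_l+O(\mu^{(p+2)/2})$. The first term on the right changes by $\mu\theta_l+O(\mu^2|\theta_l|)$. The second changes by $O(\mu\cdot\mu^{1/2}\cdot\mu^{(p-1)/2})$, and the last by $O(\mu^{(M+1)/2})$. This proves \eqref{energyfix}.

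\subsection{Putting the corrections together}
\begin{proof}[Proof of Proposition \ref{approx}]
Given a flux $f(y)\in\mathbb R^n$ and a vector $G\in\mathbb R^n$, put
\begin{equation}\label{split}
G_c=\sum_{c'\le c}\int g\zeta_{c'}f\dd y-G,\qquad f^c=\zeta_cf-G_c\varpi_c+G_{c-1}\varpi_{c-1},
\end{equation}
where $\varpi_0=\varpi_{c_{\max}}=0$. Then $f=\sum_cf^c$. Moreover $\int gf^c=0$, except that $\int gf^1=G$ and $\int gf^{c_{\max}}=G_{c_{\max}}$.

The choice $w=0$ satisfies $(\mathrm H_2)$, with $s_l=\mu(g-g_0)$. Use \eqref{split} with $f=s$ and $G=0$. By (iv) and $\int g=1$, we have $G_{c_{\max}}=0$. Since $\int g^2$ is bounded, an integration by parts in the term containing $g_0g$ gives $|G_c|\le C\mu3^{\beta j}$. So the $f^c$ satisfy the bounds of order two. Correction II with $\sigma^c=-f^c$ gives $(\mathrm H_4)$.

Now assume $(\mathrm H_p)$ with $4\le p<M$, and let $f=s-\hat s$. Then
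\[
\Big|\int g\zeta_cf\dd y\Big|\le Ch_j^p3^{3\beta j}=C\mu^{p/2}3^{-(p-3)\beta j},
\]
which decays geometrically away from the walls. Choose $G$ so that $G_c=0$ for the central cell. Summing from the centre gives $|G_c|\le Ch_j^p3^{3\beta j}$ and $|G|\le C\mu^{p/2}$. So the $f^c$ satisfy the bounds of order $p$.

Apply Correction III with $\theta=-G/\mu$ at the bottom wall, and with $\theta=-G_{c_{\max}}/\mu$ at the top wall. Add the resulting $\delta s$ to $f^1$ and $f^{c_{\max}}$. By \eqref{energyfix}, these two pieces become orthogonal to $g$ after we subtract multiples of the adjacent bumps of order $p+2$. Correction II with $\sigma^c=-f^c$ now gives $(\mathrm H_{p+1})$. We reach $(\mathrm H_M)$ after a number of corrections that depends only on $M$.
\end{proof}

\section{Viscous waves based correction}\label{sec:exact}
In this section, $f\preceq_\Lambda\eta$ means that $|\nabla^rf|\le C_r\eta\Lambda^r$ for all $r\ge0$. We write $S_l=\D\psi_l$.

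\subsection{Absorbing a stress in one pass}
The next lemma cancels a stress of the right sign in the $m$th pass. It hardly affects the later passes, but it creates larger errors in the earlier ones.

\begin{lemma}[Eddy viscosity]\label{eddy}
There is $\gamma=\gamma(n)\ge10$ with the following property. Let $1\le m\le n$, and let $B_0=\T_\ell\times I_0$ be a closed strip inside an open strip $B$. Let $\Lambda\ge2$ and $\ell,\mu^{-1}\le\Lambda$. Suppose that $\psi_l\preceq_\Lambda\Lambda$ and $1/\re S_l\preceq_\Lambda\Lambda$ on $B$ for all $l$. Let $R$ (complex) and $a$ (real) be supported in $B_0$, with
\[
-\re(RS_m^*)=a^2,\qquad R\preceq_\Lambda\rho,\qquad a\preceq_\Lambda\rho^{1/2}.
\]
Let $K\in\frac{2\pi}{\ell}\mathbb N$ satisfy $K\ge\Lambda^\gamma$ and $K^{-N}\le\rho\le K^{-\gamma}$ for some fixed $N$. Then there are real $v_0,\dots,v_n\preceq_KK^{-3}$ and stresses $Z_l$, all supported in $B_0$, such that
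\[
\Sigma_l[\psi+v]\equiv\Sigma_l[\psi]-\delta_{lm}R+Z_l,\qquad
Z_l\preceq_K\begin{cases}\rho K^{\gamma},&l<m,\\ \rho K^{-1/2},&l\ge m.\end{cases}
\]
The implied constants depend only on $n$, $N$ and those in the hypotheses.
\end{lemma}
\begin{proof}
Put $\vartheta=K(x+y)$. We write $\Lambda^\bullet$ for a power of $\Lambda$ whose exponent depends only on $n$, and we take $\gamma$ so large that $\Lambda^\bullet\le K^{1/2}$ at each occurrence. A \emph{wave of size $\eta$} is a function $c_1\cos q\vartheta+c_2\sin q\vartheta$, where $q\in\{1,2\}$ and $c_1,c_2\preceq_\Lambda\eta$ are supported in $B_0$. We have
\[
\Sigma_l[\psi+v]-\Sigma_l[\psi]=\mathcal L_lv-\tfrac i2v_{l-1}\D v_l,\qquad
\mathcal L_lv\coloneqq(\mu-\tfrac i2\psi_{l-1})\D v_l-\tfrac i2v_{l-1}S_l,
\]
and, by \eqref{rs},
\[
\re\D^*\mathcal L_lv=\mathcal A_lv_l+\tfrac12\im\D^*(v_{l-1}S_l),\qquad
\mathcal A_l\coloneqq\mu\Delta^2-\B(\psi_{l-1},\cdot).
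\]
On a wave of size $\eta$, the operator $\mathcal A_l$ acts as multiplication by $4\mu q^4K^4$, up to a wave of size $\eta\Lambda^\bullet K^3$. We can therefore invert it on waves by a finite Neumann series, in which each term gains a factor $\Lambda^\bullet/K\le K^{-1/2}$. We always take enough terms for the remainder to have size $\rho K^{-5}$. Their number depends only on $n$ and $N$.

\emph{The main wave.} Define real amplitudes $A_0,\dots,A_n$ by
\[
A_m=\frac{a}{\sqrt{2\mu}\,K^2},\qquad A_l=-\frac{\re S_l}{4\mu K^2}A_{l-1}\quad(1\le l\le n).
\]
Then $A_l\preceq_\Lambda\rho^{1/2}\Lambda^\bullet K^{2(m-l)-2}$. Since $\D^*\cos\vartheta=2iK^2\cos\vartheta$, the leading part of $\frac12\im\D^*(A_{l-1}S_l\cos\vartheta)$ is $K^2A_{l-1}\re S_l\cos\vartheta$, which cancels $4\mu K^4A_l\cos\vartheta$. Starting from $v_0^{1}=A_0\cos\vartheta$, we thus obtain successively first harmonics
\[
v_l^{1}=A_l\cos\vartheta+\big(\text{a wave of size }\rho^{1/2}\Lambda^\bullet K^{2(m-l)-3}\big)
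\]
for which $\re\D^*\mathcal L_lv^{1}$ has size $\rho K^{-5}$.

\emph{Its stress.} Since $\D\cos\vartheta=-2iK^2\cos\vartheta$, we have $-\frac i2v_{l-1}^{1}\D v_l^{1}=Q_l+Q_l^{\rm osc}$. Here $Q_l^{\rm osc}$ is a complex second harmonic of size $\rho\Lambda^\bullet K^{4(m-l)}$, and
\[
Q_l+\tfrac12K^2A_{l-1}A_l\preceq_\Lambda\rho\Lambda^\bullet K^{4(m-l)-1}.
\]
For $l\ne m$, the stress $Q_l$ already satisfies the bound claimed for $Z_l$. For $l=m$ its leading part is $a^2/\re S_m$, and the rest satisfies that bound. Put $\phi=2\im R/\re S_m\preceq_\Lambda\rho\Lambda$. The hypothesis on $a$ gives
\[
\frac{a^2}{\re S_m}-\frac i2\,\phi\,S_m=-R .
\]
So adding $\phi$ to $\psi_{m-1}$ completes the cancellation of $R$. If $m>1$, it also adds a stress $\preceq_\Lambda\rho\Lambda^\bullet$ in pass $m-1$, which is allowed.

\emph{The second harmonic.} Starting from $v_0^{2}=0$, the Neumann series gives second harmonics $v_l^{2}$ of size $\rho\Lambda^\bullet K^{4n}$ for which $\re\D^*(\mathcal L_lv^{2}+Q_l^{\rm osc})$ has size $\rho K^{-5}$. The stress $\mathcal L_l(v^{1}+v^{2})+Q_l^{\rm osc}$ is a sum of complex waves. Repeated integration by parts in $x$ shows that its average is $\preceq_K\rho K^{-5}$. Formula \eqref{convert} loses at most a factor $\Lambda^3K$, so this stress is equivalent to one that is $\preceq_K\rho K^{-1}$ and supported in $B_0$.

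Finally put $v_l=v_l^{1}+v_l^{2}+\delta_{l,m-1}\phi$. The quadratic terms not yet counted contain a factor $v^{2}$ or $\phi$, so they are $\preceq_K\rho^{3/2}\Lambda^\bullet K^{8n+2}$. If $\gamma$ is large, the assumption $\rho\le K^{-\gamma}$ makes this at most $\rho K^{-1}$, and it also gives $v_l\preceq_KK^{-3}$.
\end{proof}

\subsection{Choice of the parameters}
Let $\lambda_j=3^j/\mu$. With $C_0$ from Lemma \ref{slab}, set $b_{n+1}=3$ and $c_{n+1}=C_0+25$. For $m=n,\dots,1$ set
\[
a_m=c_{m+1}+3,\qquad b_m=\max\{\gamma b_{m+1},\,2a_m+6\},\qquad c_m=a_m+\gamma b_m .
\]
Let $N=c_1+10$, and fix an integer $M$ with $\beta M\ge N+4$. The upper bound on $\mu$ is chosen last, so that any constant can be absorbed into one power of $\lambda_j\ge\mu^{-1}$.

Fix cutoffs $\chi_1,\dots,\chi_n\in C_c^\infty(1,2)$ whose supports are intervals, with $\chi_n=1$ on $[1.4,1.6]$ and $\chi_{m-1}=1$ on $\supp\chi_m$. For $1\le j\le J-2$ define the deficits
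\[
\hat R_{m,j}=\lambda_j^{-N+a_m}\,\chi_m(d/3^j)^2\,g .
\]
The flux $\hat s_m=-\sum_j\hat R_{m,j}$ has order four, because $\lambda_j^{-2}\le h_j^4$. Let $\psi=\Psi+w$ be given by Proposition \ref{approx}. Since $h_j\le\lambda_j^{-\beta}$, formula \eqref{convert} gives
\begin{equation}\label{start}
\Sigma_l[\psi]\equiv R_l^0+\sum_j\hat R_{l,j},\qquad |R_l^0|\le C\big((1+d)/\mu\big)^{-N-3}.
\end{equation}
Since $w$ has order one,
\begin{equation}\label{wbound}
|\nabla^rw_l|\le C_r\mu^{1/2}(1+d)^{1-r}.
\end{equation}
On $\{d\le2\cdot3^j\}$, both $w$ and $R^0$ have period $\ell_j=L_13^{\min\{j+j_1,J\}}\le\lambda_j^2$ in $x$, where $j_1$ is a constant.

\subsection{Sweeping the error to the centre}
Let $\Xi_0=1$, and for $j\ge1$ let $\Xi_j=\Xi(d/3^j)$, where $\Xi$ is a smooth cutoff equal to $0$ on $[0,2/3]$ and to $1$ on $[1,\infty)$.

\begin{proposition}[Sweeping]\label{sweep}
For small $\mu$, one can modify $\psi$ in stages $j=1,\dots,J-2$ so that after stage $j$,
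\begin{equation}\label{stage}
\Sigma_l[\psi]\equiv\Xi_jR_l^0+\sum_{j'>j}\hat R_{l,j'}+F_{l,j},\qquad|F_{l,j}|\le\lambda_j^{-N-2}.
\end{equation}
The stress $F_{l,j}$ and the change $\delta\psi_l$ made at stage $j$ are smooth, $\ell_j$-periodic and supported in $\{d\le2\cdot3^j\}$. Moreover $\nabla\delta\psi_l=0$ on the walls and $\|\nabla^2\delta\psi_l\|\le\lambda_j^{-2}$.
\end{proposition}
\begin{proof}
By \eqref{start}, \eqref{stage} holds for $j=0$ with $F_{l,0}=0$. We describe stage $j$ at the bottom wall, with $\Psi(0)=0$. The top wall is treated in the same way, after normalizing $\Psi(H)=0$. Write $\lambda=\lambda_j$ and $B=\T_{\ell_j}\times(3^j,2\cdot3^j)$. The earlier stages have not changed $\psi$ in $B$.

\emph{Step 1: moving the error into $B$.} The stress $R_l=(\Xi_{j-1}-\Xi_j)R_l^0+F_{l,j-1}$ vanishes in $B$ and is bounded by $\lambda^{-N}$. By (iv), \eqref{wbound} and the earlier stages, $\|\D\psi_l\|\le C$. Lemma \ref{slab}, on $\T_{\ell_j}\times(0,2\cdot3^j)$ with the space $X$, gives $e_l$ with $\|\nabla^2e_l\|+\sup|e_l|\le C\lambda^{-N+C_0}$. In $B$,
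\[
\Delta^2e_l=\mu^{-1}\B(\psi_{l-1}+e_{l-1},e_l)+\mu^{-1}\B(e_{l-1},\psi_l).
\]
This equation keeps its form when a disc of radius $\lambda^{-3}$ is rescaled to unit size, and all derivatives of $\psi_l/\mu$ of positive order are then bounded. Interior elliptic estimates, applied for $l=1,\dots,n$ in turn, give $e_l\preceq_{\lambda^3}\lambda^{-N+C_0}$ for $1\le y/3^j\le1.9$ at distance at least $\lambda^{-3}$ from $\partial B$. From now on we shrink $B$ slightly, keeping $\supp\chi_1(y/3^j)$ inside it. The same interior estimates then hold on all of $B$.

Add $\Theta(y/3^j)e_l$ to $\psi_l$, where the cutoff $\Theta$ equals $1$ on $[0,1.4]$ and $0$ on $[1.6,\infty)$. For the stress $\Sigma_l[\psi+\Theta e]-\Sigma_l[\psi]+R_l$, both $\mathsf r$ and $\mathsf s$ vanish outside $\{1.4\le y/3^j\le1.6\}$. By \eqref{convert}, we have therefore replaced $R_l$ by an error supported in that strip. Forming the stress costs a factor $\lambda^8$, applying $\mathsf r$ costs $\lambda^6$, and \eqref{convert} costs $\lambda^9$. So the new error is $\preceq_{\lambda^3}\lambda^{-N+c_{n+1}}$.

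\emph{Step 2: absorbing it.} We treat the passes in the order $m=n,\dots,1$. Put $\Lambda=\lambda^{b_{m+1}}$. Suppose that the errors $Z_l$ created at this stage in the passes $l\le m$ are supported where $\chi_m=1$, and that on $B$
\begin{equation}\label{ind}
Z_l\preceq_\Lambda\lambda^{-N+c_{m+1}}\quad(l\le m),\qquad
\psi_l\preceq_\Lambda\lambda^2,\qquad S_l/g+1\preceq_\Lambda\mu^{1/2}\quad(\text{all }l).
\end{equation}
For $m=n$ this follows from Step 1 and \eqref{wbound}, because $\lambda^{-1}\le|g|\le C$ on $B$.

Let $\rho=\lambda^{-N+a_m}$ and $R=\hat R_{m,j}+Z_m$. As $Z_m=\chi_m^2Z_m$,
\[
-\re(RS_m^*)=\rho\,\chi_m^2\,g^2\Big[-\re\frac{S_m}{g}-\re\frac{Z_mS_m^*}{\rho g^2}\Big].
\]
By \eqref{ind} and the choice of $a_m$, the bracket is $\preceq_\Lambda1$, and it is at least $1/2$ for small $\mu$. Hence $-\re(RS_m^*)=a^2$ with $a$ smooth and $a\preceq_\Lambda\rho^{1/2}$.

Apply Lemma \ref{eddy} with $B_0=\supp\chi_m(y/3^j)$ and an admissible $K\in[\lambda^{b_m},2\lambda^{b_m}]$. The choice of $b_m$ and $N$ ensures $K\ge\Lambda^\gamma$ and $K^{-N}\le\rho\le K^{-\gamma}$. This removes both $\hat R_{m,j}$ and $Z_m$. The new errors in the passes $l\ge m$ are at most $C\lambda^{-N+a_m-b_m/2}\le C\lambda^{-N-3}$, and we put them into $F_{l,j}$. The new errors in the passes $l<m$ are $\preceq_K\lambda^{-N+c_m}$ and are supported where $\chi_{m-1}=1$. Since $\nabla^2v_l\preceq_KK^{-1}$, \eqref{ind} holds with $m-1$ in place of $m$.

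After the pass $m=1$ we have \eqref{stage}. The bounds on $e_l$ and $v_l$ give $\|\nabla^2\delta\psi_l\|\le\lambda^{-2}$. The earlier stages entered the estimates only through $|R_l|\le\lambda^{-N}$ and $\|\D\psi_l\|\le\lambda$, so the constants do not grow with $j$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}
\begin{proof}[Proof of Theorem \ref{main}]
Choose $J$ so that $\mu=3^J\nu$ satisfies $1.1\,\varepsilon\le\mu g_0<3.3\,\varepsilon$. If $\varepsilon_*$ is small and $C_*$ is large, then $\mu$ is as small, and $J$ as large, as required above.

After the last stage of Proposition \ref{sweep}, we have $\Sigma_l[\psi]\equiv R_l$ with $|R_l|\le\lambda_J^{-N}$ in the whole channel. Apply Lemma \ref{slab} on the whole channel, with $\lambda=\lambda_J$ and the space $X_0$, and add the resulting $e_l$ to $\psi_l$. We have $\|\nabla^2e_l\|\le\lambda_J^{-2}$. The constant $\tau$ annihilates $X_0$ by \eqref{pairing}, so now
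\[
\re\int(\mu-\tfrac i2\psi_{l-1})\D\psi_l\,(\D\varphi)^*=0\qquad\text{for all }\varphi\in X_0 .
\]
The fields $(\varphi_y,-\varphi_x)$ with $\varphi\in X_0$ are exactly the periodic divergence-free fields in $H_0^1$. By \eqref{odd}, the smooth fields $\bs v_l$ therefore solve \eqref{steady} with periodic pressures. No correction has changed the velocities at the walls.

The changes in this section have $\|\nabla^2\cdot\|\le\lambda_j^{-2}$, have zero gradient on the walls, and are supported in $\{d\le2\cdot3^j\}$. Since $\sum_j\lambda_j^{-1}\le C\mu$, \eqref{wbound} gives
\[
\|\nabla^2(\psi_l-\Psi)\|^2\le C\mu,\qquad\sup_y\ol{|\nabla(\psi_l-\Psi)|^2}\le C\mu .
\]
By (iv), $\varepsilon_{\bs u_l}=\mu\|\nabla^2\psi_l\|^2=\mu\big(g_0+O(\mu^{1/2})\big)$, which proves \eqref{rate}. The same two bounds, together with $V\le CH^\beta$ and $H\le C\varepsilon/\nu$, give \eqref{gap}.
\end{proof}

\begin{remark}
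Question 1.2 of \citet{K24} asks that $\varepsilon_{\bs u_0}$ converge. This can be arranged if the first bound in \eqref{gap} is dropped. Before the last use of Lemma \ref{slab}, add to $\psi_0$ a compactly supported, rapidly oscillating $v_0(y)$, with $\sup|v_0|$ arbitrarily small and with amplitude chosen so that $\varepsilon_{\bs u_0}=4\varepsilon$. This changes only $\Sigma_1$, by the negligible amount $-\frac i2v_0S_1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\beta$. For small $\nu$, let $n(\nu)$ be the largest integer $n\le1/\nu$ with
\[
C_*(n)\,\nu\le\varepsilon(\nu)\le\min\{\varepsilon_*(n),\,C_*(n)^{-2}\}.
\]
Every fixed $n$ satisfies these conditions once $\nu$ is small, so $n(\nu)\to\infty$. Take the input given by Theorem \ref{main} for $n(\nu)$ passes. Then \eqref{rate} holds for all $l\le n(\nu)$, and the ratio in the statement is at most $C_*\varepsilon(\nu)\le\varepsilon(\nu)^{1/2}$.
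\end{proof}

\section{Conclusion and future outlook}\label{sec:end}
We have shown that the Picard iteration for plane Couette flow can remain near an anomalously dissipating field for any prescribed number of steps, uniformly in the viscosity. This does not produce a Navier--Stokes solution. Lemmas \ref{solve} and \ref{eddy} both use the freedom to choose the input, and our constants deteriorate as the chain grows. Theorem \ref{main2} falls just short of the following statement.

\begin{question}[Uniformity in the number of passes]
Can $\varepsilon_*$ in Theorem \ref{main} be taken independent of $n$? More strongly, does the iteration \eqref{chain} have a periodic orbit, $\bs u_n=\bs u_0$, with anomalous dissipation?
\end{question}

The growth of the mean flow enters through the decay of the relative wave amplitude $h_j$. This decay is what allows an expansion of finite order to beat the polynomial loss in Lemma \ref{slab}. It is absent when $\beta=0$.

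\begin{question}[Bounded velocities]
For $n\ge2$, can \eqref{rate} hold with $\varepsilon$ fixed and with $\bs u_0,\dots,\bs u_n$ bounded uniformly in $\nu$?
\end{question}

\end{document}
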